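# A short construction of polytopes with many facets and dihedral angles below π/2 + δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Yu recently proved that, for every δ > 0, there are convex 3-polytopes with arbitrarily many facets and all dihedral angles less than π/2 + δ. We give a half-page proof using a different family of polytopes, defined by an explicit list of inequalities. A small change in the constants gives a stronger theorem: all dihedral angles can be made to lie between π/2 − δ and π/2 + δ.

## 1. Introduction

All polytopes are convex and all dihedral angles are interior. Two facets are *adjacent* if they meet in a face of codimension two. Their dihedral angle is then π minus the angle between their outer normals.

### Known results

Coxeter [2] showed that a polytope with all dihedral angles at most π/2 is a product of simplices. In each dimension, such polytopes therefore have finitely many combinatorial types. Gromov asked whether finiteness persists for larger bounds below π, and Adiprasito asked for the threshold (see [4] and [1, Problem 18]). Gromov's "skyscrapers" [3, §1.1] give infinitely many types in dimension three with all angles below 2π/3 + δ, a bound he credits to Adiprasito. Li, Wang and Yu showed that the threshold is π/2.

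**Theorem 1** (Li–Wang–Yu [4, Theorem 1.1]). *For every $\delta>0$ and every positive integer $n$, there is a 3-polytope with at least $n$ facets whose dihedral angles are all less than $\pi/2+\delta$.*

To my knowledge, theirs is the only previous proof. It truncates a tetrahedron repeatedly, using planes whose normals rotate about a vertical axis. It needs three lemmas about these normals: linear independence, a positive linear recurrence, and a trigonometric estimate. An induction with six hypotheses then tracks the face structure.

### What is new

Section 2 gives a simpler proof of Theorem 1. We write down the polytope in closed form. There is no induction, recurrence or trigonometric identity, and we never have to determine the face structure. The AM–GM inequality shows that there are many facets, and a one-line estimate shows that facets with nearly equal normals do not meet.

Section 3 deduces the threshold in every dimension, which is the other theorem of [4]. Section 4 proves the following two-sided strengthening, which appears to be new.

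**Theorem 2.** *For every $\delta>0$ and all integers $d\ge3$ and $m\ge 2d$, there is a $d$-polytope with exactly $m$ facets whose dihedral angles all lie in $(\pi/2-\delta,\ \pi/2+\delta)$.*

The examples of [4] do not give Theorem 2, since the dihedral angle between their facets $F_0$ and $F_2$ tends to $0$ as $\delta\to0$. None of the proofs below relies on the results quoted above.

### The idea

Consider a tower
$$0\le x\le a(z),\qquad 0\le y\le b(z),$$
where $a$ and $b$ are concave piecewise linear functions with small slopes. Its dihedral angles are all nearly right, except along the horizontal creases at the break points of $a$ and $b$.

Let $a$ and $b$ overtake each other repeatedly, so that each is much larger than the other at its own break points. Then every crease is a short side of a very thin rectangular cross-section. Turning the two walls $x=0$ and $y=0$ slightly inward about the $z$-axis cuts off all the creases at once.

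Nearly vertical facets are also used in [3] and [4], and slopes in geometric progression are used in [4]. The new ingredient is the removal of all bad edges by two walls.

## 2. Proof of Theorem 1

We may assume $n\ge2$. Fix $R>\max(2,4/\delta)$ and put
$$\varepsilon=\frac2R,\qquad g_j(z)=R^j+\frac{z}{R^j}.$$
Let $P\subset\mathbb R^3$ be defined by the inequalities
$$x\le g_j(z)\ \ (j\text{ odd}),\qquad y\le g_j(z)\ \ (j\text{ even}),\qquad 1\le j\le n, \tag{1}$$
$$\varepsilon y\le x,\qquad \varepsilon x\le y, \tag{2}$$
$$0\le z\le R^{2n+1}. \tag{3}$$
Since $0<\varepsilon<1$, (2) forces $x,y\ge0$, so $P$ is bounded. Let $F_j$ be the set of points of $P$ at which the $j$-th inequality in (1) is an equality.

**Step 1. Each $F_j$ is a facet.** By AM–GM,
$$g_i(R^{2j})=R^i+R^{2j-i}\ge2R^j,$$
with equality exactly when $i=j$. So the point $p_j=(2R^j,2R^j,R^{2j})$ satisfies the $j$-th inequality in (1) with equality, and every other defining inequality strictly. Hence $P$ is three-dimensional and $F_1,\dots,F_n$ are distinct facets.

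**Step 2. If $i<k$ have the same parity, then $F_i\cap F_k=\varnothing$.** Suppose that $i,k$ are odd and $(x,y,z)\in F_i\cap F_k$. Solving $x=g_i(z)=g_k(z)$ gives
$$z=R^{i+k},\qquad x=R^i+R^k. \tag{4}$$
Since $i+1$ is even and $i+1\le k-1$,
$$y\le g_{i+1}(z)=R^{i+1}+R^{k-1}\le 2R^{k-1}<\varepsilon x,$$
contradicting (2). For even $i,k$, exchange $x$ and $y$.

**Step 3. The angles.** Every facet of $P$ appears in the following table. We label it by a coordinate direction close to its outer normal.

| facet | outer normal | label |
|---|---|---|
| $F_j$, $j$ odd | $(1,\,0,\,-R^{-j})$ | $e_1$ |
| $F_j$, $j$ even | $(0,\,1,\,-R^{-j})$ | $e_2$ |
| wall $x=\varepsilon y$ | $(-1,\,\varepsilon,\,0)$ | $-e_1$ |
| wall $y=\varepsilon x$ | $(\varepsilon,\,-1,\,0)$ | $-e_2$ |
| top | $(0,\,0,\,1)$ | $e_3$ |
| bottom | $(0,\,0,\,-1)$ | $-e_3$ |

Each normal makes an angle of at most $\arctan(2/R)<\delta/2$ with its label. By Step 2, adjacent facets have different labels, and different labels are at least $\pi/2$ apart. So the normals of adjacent facets are more than $\pi/2-\delta$ apart, and every dihedral angle is less than $\pi/2+\delta$. ∎

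## 3. The threshold in every dimension

**Corollary 3** ([4, Theorem 1.2]). *Let $d\ge3$. The $d$-polytopes with all dihedral angles at most $\beta$ have finitely many combinatorial types if $\beta=\pi/2$, and infinitely many if $\beta>\pi/2$.*

*Proof.* For $\beta>\pi/2$, take the products $P\times[0,1]^{d-3}$ with $P$ from Theorem 1, as in [4]. Taking the product adds $2(d-3)$ facets and keeps the old dihedral angles. All the new dihedral angles are right.

The case $\beta=\pi/2$ is classical [2], and we include a standard argument for completeness. Write $u_F$ for the outer unit normal of a facet $F$. By hypothesis, $\langle u_F,u_G\rangle\le0$ whenever $F$ and $G$ are adjacent. We show that this holds for any two distinct facets $F$ and $G$.

Choose $p\in G\setminus F$, and let $q=p+tu_F$, with $t>0$, be its orthogonal projection to the hyperplane of $F$. By the hypothesis, $q$ still satisfies the inequalities of all facets adjacent to $F$. These inequalities define $F$ within its hyperplane, so $q\in F$. Therefore $\langle q,u_G\rangle\le\langle p,u_G\rangle$, which gives $\langle u_F,u_G\rangle\le0$.

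Thus the unit normals are at mutual distance at least $\sqrt2$. By compactness of the sphere, the number of facets is bounded in terms of $d$. Hence so is the number of combinatorial types. ∎

## 4. Proof of Theorem 2

By the product construction above, it suffices to treat $d=3$. Write $m=n+4$ with $n\ge2$, and keep $R$ and $g_j$ as in Section 2. Let $Q$ be defined by (1), by (2) with the slightly smaller constant
$$\varepsilon=\frac{2}{R+R^{-1}},$$
and by $R^2\le z\le R^{2n}$ in place of (3). As before, $Q$ is bounded. We use the notation $F_j$ and the labels of Section 2 for $Q$.

**The facets.** The points $p_1,\dots,p_n$ and $(0,0,R^2)$ lie in $Q$. At $p_j$, equality holds only in the $j$-th inequality of (1), together with the bottom inequality if $j=1$ and the top inequality if $j=n$. At $(0,0,R^2)$, equality holds only for the two walls and the bottom. At each of these points the corresponding normals are linearly independent. Hence $Q$ is three-dimensional and all $n+4$ inequalities define distinct facets.

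Each outer normal is still less than $\delta/2$ from its label. It therefore suffices to show that adjacent facets have *perpendicular* labels. We show that two facets with equal or opposite labels share at most one point.

**Equal labels.** Let $(x,y,z)\in F_i\cap F_k$ with $i<k$ both odd; the even case is symmetric. Then (4) holds. If $k\ge i+4$, we get the contradiction
$$x\le g_{i+2}(z)=R^{i+2}+R^{k-2}\le 2R^{k-2}<x.$$
So $k=i+2$, and
$$2R^{i+1}=\varepsilon x\le y\le g_{i+1}(z)=2R^{i+1}.$$
Together with (4), this determines the point.

**Opposite labels.** The top and bottom are disjoint. Up to exchanging $x$ and $y$, the remaining case is a point of $Q$ with $x=g_j(z)=\varepsilon y$ for some odd $j$.

The inequalities (1) also hold on $Q$ for the indices $0$ and $n+1$, because $g_0(z)\ge g_2(z)$ for $z\ge R^2$ and $g_{n+1}(z)\ge g_{n-1}(z)$ for $z\le R^{2n}$. Hence $y\le g_{j-1}(z)$ and $y\le g_{j+1}(z)$. On the other hand,
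$$g_{j-1}(z)+g_{j+1}(z)=(R+R^{-1})\,g_j(z)=2y.$$
So $g_{j-1}(z)=g_{j+1}(z)=y$. This forces $z=R^{2j}$, and the point is again determined. ∎
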